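\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Lip}{Lip}

\title[On the law of robustness for two-layer networks]{On the law of robustness for two-layer networks with arbitrary activations and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a two-layer neural network with $k$ neurons which fits $n$ random signs at random points of the unit sphere $\Sd$, $d\ge2$, has, with high probability, Lipschitz constant at least of the order $\sqrt{n/(k\log(2+kd/n))}$. The weights are unrestricted, and every neuron may have its own continuous activation function. For $k=O(n/d)$ this proves the law of robustness conjectured by Bubeck, Li and Nagaraj, with the conjectured order $\sqrt{n/k}$. For wider networks we fall short of the conjecture by a factor $O(\sqrt{\log d})$ at worst. The proof compares the diagonal value of a high even power with its average over the sphere and needs no covering of the parameter space. The same argument proves the conjecture in full for every polynomial activation, and gives a law without weight bounds for all polynomially parametrized models.
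\end{abstract}

\maketitle

\section{Introduction}

A \emph{two-layer network of width $k$} on the unit sphere $\Sd\subset\mathbb{R}^{d+1}$, $d\ge2$, is a function
\begin{equation}\label{eq:net}
f(\x)=\sum_{l=1}^k\psi_l(\w_l\cdot\x),\qquad \w_l\in\Sd,\quad \psi_l\in C[-1,1].
\end{equation}
We write $\mathcal R_k$ for the class of these functions. It contains the usual networks $a_0+\sum_{l\le k}a_l\psi(\vv_l\cdot\x+b_l)$, for any continuous activation $\psi$ and any real weights. We denote by $\Lip(f)$ the Lipschitz constant for the geodesic distance. It does not exceed the Euclidean one, so all our lower bounds hold for both.

Throughout, the \emph{data} consist of independent points $\x_1,\dots,\x_n$, distributed according to the normalized surface measure $\sigma_d$, and of independent uniform signs $y_1,\dots,y_n$, which are independent of the points. We say that $f$ \emph{fits the data} if
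\begin{equation}\label{eq:fit}
y_if(\x_i)\ge1\qquad\text{for at least $9n/10$ indices $i$.}
\end{equation}
Exact interpolation is a special case.

Interpolation of generic data is possible with about $n/d$ neurons (cf.~\cite{Baum}). The \emph{law of robustness}, conjectured by Bubeck, Li and Nagaraj \cite[Conjecture~1]{BLN}, asserts that smooth interpolation needs many more: for a Lipschitz activation, with high probability, every interpolating network of width $k$ should satisfy
\begin{equation}\label{eq:BLN}
\Lip(f)\ge c\sqrt{\frac nk}.
\end{equation}
No restriction is placed on the weights. In \cite{BLN} this is proved for $n\approx d$, for polynomial activations of degree $r$ when $n\approx d^r$, and with $\Lip(f)$ replaced by a larger spectral quantity. Bubeck and Sellke \cite{BS} obtained a law for general parametrized classes. For two-layer networks it yields \eqref{eq:BLN} up to a logarithm, provided that the weights are polynomially bounded. This proviso is needed because their proof covers the parameter space by a net. Shmalo \cite{Sh} removed it for piecewise linear activations, with a loss of order $\sqrt{\log(knd)}$, by showing that distinct kinks cannot cancel. Smooth neurons can cancel to any accuracy, and we are not aware of a comparable earlier bound for general activations and weights.

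Our main result (Theorem~\ref{thm:main}) is that, with probability at least $1-Ce^{-cn}$, every $f\in\mathcal R_k$ which fits the data satisfies
\begin{equation}\label{eq:main}
\Lip(f)\ge c\sqrt{\frac{n}{k\log(2+kd/n)}}.
\end{equation}
The constants are absolute, and no relation between $n$, $k$ and $d$ is assumed.

In Section~\ref{sec:simple} we give a short proof of \eqref{eq:main} with $\log(d+1)$ in place of $\log(2+kd/n)$. The idea is taken from the proof of Beck's discrepancy bound by Bilyk and Brauchart \cite{BB}. A high even power of an inner product has a small average over the sphere, whereas its diagonal values do not decrease, and the exponent is chosen where the diagonal takes over. We make this comparison with the inner product replaced by the pairing $(f,\x)\mapsto f(\x)$. The diagonal is then a network evaluated at its own data.

In Section~\ref{sec:refine} we refine the argument by estimating the tail of a power series, and obtain \eqref{eq:main}. In Section~\ref{sec:cor} we deduce that the conjecture \eqref{eq:BLN} holds for all activations when $k=O(n/d)$. In Section~\ref{sec:poly} we prove it for polynomial activations and all widths, as a case of a law for polynomially parametrized models.

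Several other ingredients are borrowed. Comparing powers of a kernel with the dimension of their span is the method of Welch \cite{We} and Alon \cite{Al}, and Barvinok \cite{Ba} used it to bound maxima by moments. Projecting sums of ridge functions onto polynomials and counting sign patterns goes back to Maiorov \cite{Ma}. Our smoothing kernels are of the type introduced by Newman and Shapiro \cite{NS}, and the moment estimate for them is the rotation argument of Maurey and Pisier \cite{Pi}.

We stress that for general activations and $k\gg n/d$ we do not prove \eqref{eq:BLN} itself, since the logarithm in \eqref{eq:main} remains. At $k=n$ nothing more than this logarithm can be gained. If $n\le e^{cd}$, then typically $\x_i\cdot\x_j<1/8$ for all $i\ne j$. The summands of $\sum_i4y_i(\x\cdot\x_i-3/4)_+$ then have disjoint supports, and this network interpolates with Lipschitz constant at most $4$ (cf.~\cite{BLN}).

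\section{A simple proof up to a factor $\sqrt{\log d}$}\label{sec:simple}

\emph{Preliminaries:} The letters $c,C$ denote positive absolute constants, and ``with high probability'' means with probability at least $1-Ce^{-cn}$. Norms $\|\cdot\|_q$ refer to $\sigma_d$ or to its powers. We put
\begin{equation}\label{eq:Phi}
V:=k(d+1),\qquad \Phi(m):=k(m+1)+V\log(m+1),
\end{equation}
and note that $\Phi(am)\le a\Phi(m)$ for $a\ge1$.

Let $\mathcal P_k\subset\mathcal R_k$ consist of the networks in which all $\psi_l$ are polynomials. Such a network has \emph{degree at most $m$} if all $\psi_l$ do. Expanding the $\psi_l$ in the Gegenbauer polynomials $C_r^\gamma$, $\gamma=\frac{d-1}2$, we obtain the decomposition of $g\in\mathcal P_k$ into spherical harmonics,
\begin{equation}\label{eq:harm}
g=\sum_{r\ge0}\Pi_rg,\qquad \Pi_rg(\x)=\sum_{l=1}^ka_{lr}\,C_r^\gamma(\w_l\cdot\x).
\end{equation}
For $z\in\mathbb C$ we set $g(z,\x):=\sum_rz^r\,\Pi_rg(\x)$. Given integers $s,q\ge1$, we expand
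\begin{equation}\label{eq:series}
\prod_{i=1}^sg(z,\x_i)^q=\sum_{j\ge0}Z_j(\x_1,\dots,\x_s)\,z^j.
\end{equation}

The proofs of the four lemmas of this section are collected in Appendix~\ref{app}. The first is the comparison between the diagonal and the average.

\begin{lem}\label{lem:diag}
Let $\nu$ be a finite measure and let $H$ be a finite-dimensional space of real square integrable functions. There is a function $K\ge0$ with $\int K\dd\nu\le\dim H$ such that, for $\nu$-almost every $\omega$,
\[
G(\omega)^2\le K(\omega)\int G^2\dd\nu\qquad\text{for all }G\in H.
\]
\end{lem}

This is a form of the Welch bound. Indeed, let $\nu$ be the empirical measure of $\z_1,\dots,\z_N\in\Sd$, let $H$ be the space of forms of degree $r$, and evaluate $G(\x)=(\x\cdot\z_j)^r$ at $\z_j$. This gives $1/K(\z_j)\le\frac1N\sum_i(\z_i\cdot\z_j)^{2r}$, and by convexity $\frac1{N^2}\sum_{i,j}(\z_i\cdot\z_j)^{2r}\ge1/\dim H$.

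The second lemma bounds the relevant dimension. The size of the coefficients $a_{lr}$ plays no role in it, which is why the weights can be arbitrary.

\begin{lem}\label{lem:dim}
Let $s,q,m\ge1$ and $D\ge0$ be integers. There is a space $H$ of real polynomials on $(\Sd)^s$ which contains the coefficients $Z_0,\dots,Z_D$ in \eqref{eq:series} for every $g\in\mathcal P_k$, and
\[
\dim H\le2^{sq}\,e^{\Phi(m)+2D/m}.
\]
\end{lem}

Together they show that a polynomial network can exceed a suitable moment only at few data points.

\begin{prop}\label{prop:few}
Let $s,q,m\ge1$ be integers with $s\le n$, $q\ge\log(en/s)$ and $\Phi(m)\le sq$. With probability at least $1-e^{-sq}$, every $g\in\mathcal P_k$ of degree at most $m$ satisfies
\[
|g(\x_i)|\le e^3\|g\|_{2q}\qquad\text{for all but at most $s-1$ indices $i$.}
\]
\end{prop}

\begin{proof}
Put $M=sq$ and take the space $H$ of Lemma~\ref{lem:dim} with $D=mM$, so that $\dim H\le e^{4M}$. The function $G=\prod_{i\le s}g(\x_i)^q$ belongs to $H$, and $\|G\|_2=\|g\|_{2q}^M$. Suppose that some $g$ has $|g(\x_i)|>e^3\|g\|_{2q}$ for $i=1,\dots,s$. Outside a null set, Lemma~\ref{lem:diag} then gives $K(\x_1,\dots,\x_s)\ge e^{6M}$. By Markov's inequality this has probability at most $e^{-2M}$. It remains to sum over the $\binom ns\le(en/s)^s\le e^M$ choices of $s$ indices.
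\end{proof}

To reach general networks we smooth them. Call a continuous function $\kappa\ge0$ on $[-1,1]$ a \emph{kernel} if $\int\kappa(\x\cdot\z)\dd\sigma_d(\z)=1$, and put
\[
A_\kappa f(\x):=\int_{\Sd}\kappa(\x\cdot\z)f(\z)\dd\sigma_d(\z),\qquad
\rho(\kappa):=\int_{\Sd}\kappa(\x\cdot\z)\arccos(\x\cdot\z)\dd\sigma_d(\z).
\]
The operator $A_\kappa$ commutes with rotations, so it maps a function of $\w\cdot\x$ to a function of $\w\cdot\x$. If $\kappa$ is a polynomial of degree at most $m$, then so is the new function, by the Funk--Hecke formula \cite{DX}. Hence $A_\kappa$ acts on $\mathcal R_k$ without changing the directions $\w_l$. In particular, differences of smoothings of the same network again belong to $\mathcal R_k$.

\begin{lem}\label{lem:smooth}
{\rm(i)} If $\Lip(f)\le\beta\sqrt d$, then $\Lip(A_\kappa f)\le\beta\sqrt d$, and for all integers $q\ge1$
\[
\|f-A_\kappa f\|_\infty\le\beta\rho(\kappa)\sqrt d,\qquad
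\|f-A_\kappa f\|_{2q}\le\beta\rho(\kappa)\sqrt{2q}.
\]
{\rm(ii)} For every integer $m\ge1$ there is a polynomial kernel $\kappa_m$ of degree at most $m$ with $\rho(\kappa_m)\le14d/m$. For $m\le8d$ we may, and do, take $\kappa_m=1$, for which $\rho=\pi/2$.
\end{lem}

We write $J_m:=A_{\kappa_m}$. The next step shows that the fine scales of a Lipschitz network contribute little at the data.

\begin{prop}\label{prop:fine}
There is an absolute constant $C_1\ge1$ with the following property. Let $\beta>0$, let $m\ge1$ be an integer, and suppose that $B:=m/(\beta d)$ satisfies
\begin{equation}\label{eq:finecond}
B\ge C_1,\qquad nB^2\ge C_1^2\,\Phi(m).
\end{equation}
With high probability, every $f\in\mathcal R_k$ with $\Lip(f)\le\beta\sqrt d$ satisfies $|f(\x_i)-J_mf(\x_i)|\le\frac14$ for all but at most $n/20$ indices $i$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:smooth} we have $f-J_mf=\sum_{j\ge1}h_j$ with uniform convergence, where $h_j=J_{2^jm}f-J_{2^{j-1}m}f\in\mathcal P_k$ has degree at most $2^jm$ and
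\[
\|h_j\|_{2q}\le60\cdot2^{-j}\sqrt q/B .
\]
With $c_0=(480e^3)^{-2}$, choose
\[
s_j=\Big\lceil\frac n{40j^2}\Big\rceil,\qquad q_j=\Big\lfloor\frac{c_0B^24^j}{j^4}\Big\rfloor .
\]
Then $e^3\|h_j\|_{2q_j}\le1/(8j^2)$. If $C_1$ is large enough, \eqref{eq:finecond} implies for all $j\ge1$ that $q_j\ge\log(40ej^2)\ge\log(en/s_j)$ and
\[
s_jq_j\ge\frac{c_0}{80}\,nB^2\,\frac{4^j}{j^6}\ge\max\{2^j\Phi(m),\,jn\}.
\]
Thus Proposition~\ref{prop:few} applies at every scale, with total failure probability at most $\sum_je^{-jn}$. Outside a set of at most $\sum_j(s_j-1)\le n/20$ indices we obtain $\sum_j|h_j(\x_i)|\le\sum_j1/(8j^2)\le\frac14$.
\end{proof}

The coarse part is treated by counting. Say that $g$ \emph{predicts the labels} if $y_ig(\x_i)>0$ for at least $3n/4$ indices. By Hoeffding's inequality, the probability that some constant predicts the labels is at most $2e^{-n/8}$. The last lemma extends this to small polynomial families.

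\begin{lem}\label{lem:signs}
There is an absolute constant $c_1>0$ with the following property. Suppose that $g_\theta(\x)$ is, for each $\x$, a polynomial of degree at most $m$ in $\theta\in\mathbb R^P$, where $m,P\ge1$ and $P\log(m+1)\le c_1n$. Then with high probability no $g_\theta$ predicts the labels.
\end{lem}

By \eqref{eq:harm}, the lemma applies to the networks of degree at most $m$ in $\mathcal P_k$ whenever
\begin{equation}\label{eq:Psi}
\Psi(m):=\big(V+k(m+1)\big)\log(m+2)\le c_1n .
\end{equation}
Note that $\Phi(m)\le\Psi(m)$ for $m\ge1$. We can now prove the first lower bound. We state it with a free parameter $\Lambda$ for later use.

\begin{thm}\label{thm:simple}
There is an absolute constant $\eta_0>0$ with the following property. Let $0<\eta\le\eta_0$ and $\Lambda\ge\log2$, put
\begin{equation}\label{eq:beta}
\beta:=\eta\sqrt{\frac n{V\Lambda}},
\end{equation}
and assume that
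\begin{equation}\label{eq:easy}
(1+\beta)\Lambda\ge\tfrac14\log(d+1).
\end{equation}
Then with high probability no $f\in\mathcal R_k$ with $\Lip(f)\le\beta\sqrt d$ fits the data. In particular, with high probability every $f\in\mathcal R_k$ which fits the data satisfies
\begin{equation}\label{eq:logd}
\Lip(f)\ge c\sqrt{\frac n{k\log(d+1)}}.
\end{equation}
\end{thm}

\begin{proof}
If $f$ fits the data and the conclusion of Proposition~\ref{prop:fine} holds, then $J_mf$ predicts the labels. We choose $m$ so that \eqref{eq:finecond} holds and such a prediction is improbable.

If $\beta\le1/C_1$, take $m=d$. Then $B=1/\beta\ge C_1$ and $nB^2=V\Lambda/\eta^2$, while \eqref{eq:easy} gives $\Phi(d)\le2V\log(d+1)\le16V\Lambda$. So \eqref{eq:finecond} holds for small $\eta_0$, and $J_df$ is a constant.

If $\beta>1/C_1$, take $m=\lceil C_1\beta d\rceil\le2C_1\beta d$. Then $V+k(m+1)\le C\beta V$, and \eqref{eq:easy} gives $\log(m+2)\le C\beta+\log(d+1)\le C\beta\Lambda$. Consequently
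\[
\Phi(m)\le\Psi(m)\le C\beta^2V\Lambda=C\eta^2n .
\]
For small $\eta_0$ both \eqref{eq:finecond} and \eqref{eq:Psi} hold, and Lemma~\ref{lem:signs} applies.

Finally, \eqref{eq:logd} is the case $\Lambda=\log(d+1)$, because $d/V\ge2/(3k)$.
\end{proof}

\section{Refinements: Reducing the logarithm in \eqref{eq:logd}}\label{sec:refine}

The factor $\log(d+1)$ appears because the operators $J_m$ approximate only when $m\gtrsim d$, and then $\Phi(m)\gtrsim V\log(d+1)$. In this section we treat the coarser scales with the Poisson operators
\[
Q_tg(\x):=g(e^{-t},\x),\qquad t>0 .
\]
They form a semigroup. Each is given by the kernel $(1-e^{-2t})\,\|e^{-t}\x-\z\|^{-d-1}$ (see \cite{DX}) and is therefore a contraction on every $L^q$. The mean of $\x\cdot\z$ under this kernel is $e^{-t}$. Since $\theta^2\le\frac{\pi^2}2(1-\cos\theta)$ on $[0,\pi]$, the kernel has $\rho\le\pi\sqrt{t/2}$. So Lemma~\ref{lem:smooth} gives
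\begin{equation}\label{eq:poisson}
\|F-Q_{2t}F\|_{2q}\le5\beta\sqrt{qt}\qquad\text{if }\Lip(F)\le\beta\sqrt d .
\end{equation}

\subsection{Networks of unbounded degree}

We cannot simply truncate $Q_{2t}g$, since the truncation may have very large moments. Instead we truncate the series \eqref{eq:series}, after the power has been taken. Its tail is controlled by one random variable, which does not depend on the network.

\begin{lem}\label{lem:growth}
Let $0<t\le1$, and let $s\ge1$ and $m\ge2/t$ be integers. There is a function $\Xi\ge0$ on $(\Sd)^s$ with $\mathbb E\,\Xi\le2^se^{\Phi(m)}$ such that almost surely
\[
\prod_{i=1}^s|g(z,\x_i)|\le\Xi(\x_1,\dots,\x_s)\,\|g\|_2^s\qquad\text{for all }g\in\mathcal P_k\text{ and }|z|\le e^{-t}.
\]
\end{lem}

\begin{proof}
Let $\|g\|_2=1$ and consider \eqref{eq:series} with $q=1$. For $|z|=1$ the left-hand side has $L^2$ norm $1$, by the orthogonality of spherical harmonics. Cauchy's formula gives $\|Z_j\|_2\le1$. By Lemmas~\ref{lem:diag} and~\ref{lem:dim} we have $|Z_j|\le K_j^{1/2}$, where $K_j$ does not depend on $g$ and $\mathbb EK_j\le2^se^{\Phi(m)+2j/m}$. Put $\Xi=\sum_je^{-tj}K_j^{1/2}$. Since $t-1/m\ge1/m$,
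\[
\mathbb E\,\Xi\le2^{s/2}e^{\Phi(m)/2}\sum_{j\ge0}e^{-j/m}\le2^{s/2}e^{\Phi(m)/2}(m+1)\le2^se^{\Phi(m)}.\qedhere
\]
\end{proof}

It follows that $Q_{2t}g$ obeys Proposition~\ref{prop:few} as if its degree were about $q/t$.

\begin{prop}\label{prop:few2}
Let $0<t\le1$, and let $s,q\ge1$ be integers with $s\le n$, $q\ge\log(en/s)$ and $\Phi(\lceil5q/t\rceil)\le sq$. With probability at least $1-2e^{-sq}$, every $g\in\mathcal P_k$ satisfies
\[
|Q_{2t}g(\x_i)|\le e^4\|g\|_{2q}\qquad\text{for all but at most $s-1$ indices $i$.}
\]
\end{prop}

\begin{proof}
Put $m=\lceil5q/t\rceil$, $M=sq$ and $D=mM$, and normalize $\|g\|_{2q}=1$. In Lemma~\ref{lem:growth} we have $\mathbb E\,\Xi\le e^{2M}$, so the set $\Omega=\{\Xi\le e^{4M}\}\subset(\Sd)^s$ has probability at least $1-e^{-2M}$. Almost everywhere on $\Omega$, the function \eqref{eq:series} is bounded by $e^{4Mq}$ on the circle $|z|=e^{-t}$. Hence $|Z_j|\le e^{4Mq+tj}$ there. Let
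\[
G=\prod_{i=1}^s\big(Q_{2t}g(\x_i)\big)^q=\sum_{j\ge0}e^{-2tj}Z_j,\qquad \widetilde G=\sum_{j\le D}e^{-2tj}Z_j .
\]
We have $tD\ge5Mq$ and $1/t\le m\le e^{\Phi(m)}\le e^M$. So on $\Omega$
\[
|G-\widetilde G|\le e^{4Mq}\sum_{j>D}e^{-tj}\le\frac{e^{-Mq}}t\le1 .
\]
Also $\|G\|_2=\|Q_{2t}g\|_{2q}^M\le1$, and therefore $\|\widetilde G\|_{L^2(\Omega)}\le2$.

By Lemma~\ref{lem:dim}, all the functions $\widetilde G$ lie in one space of dimension at most $e^{4M}$. As $\Omega$ does not depend on $g$, we may apply Lemma~\ref{lem:diag} to this space and to the product measure restricted to $\Omega$. Suppose that $(\x_1,\dots,\x_s)\in\Omega$ and $|Q_{2t}g(\x_i)|>e^4$ for all $i\le s$. Then $|\widetilde G|\ge e^{4M}-1\ge2e^{3M}$, which forces $K\ge e^{6M}$. This has probability at most $e^{-2M}$. We add the probability of the complement of $\Omega$ and sum over the at most $e^M$ choices of indices.
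\end{proof}

\subsection{The main bound}

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds for all $d\ge2$ and $n,k\ge1$. With probability at least $1-Ce^{-cn}$, every $f\in\mathcal R_k$ which fits the data in the sense of \eqref{eq:fit} satisfies
\[
\Lip(f)\ge c\sqrt{\frac n{k\log(2+kd/n)}} .
\]
\end{thm}

\begin{proof}
We shall fix absolute constants in the following order: a small $\eps\le1/3$, then a small $\eta\le\min\{\eta_0,1/2\}$, then a large $d_0$. For $d<d_0$ the theorem follows from \eqref{eq:logd}, so let $d\ge d_0$. Put
\[
\Lambda=\log(2+V/n),\qquad\lambda=\log(d+1),
\]
and define $\beta$ by \eqref{eq:beta}. It suffices to show that with high probability no $f\in\mathcal R_k$ with $\Lip(f)\le\beta\sqrt d$ fits the data. If \eqref{eq:easy} holds, this is Theorem~\ref{thm:simple}. Otherwise
\begin{equation}\label{eq:range}
\beta\le\lambda,\qquad\Lambda\le\lambda,\qquad V/n\le(d+1)^{1/4}.
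\end{equation}
None of the events used below depends on $f$.

\emph{Step 1: fine scales.} Let $m=\lceil d\lambda^2\rceil$, so that $\Phi(m)\le CV\lambda^2$. We have $m/(\beta d)\ge\lambda$ and $n(m/(\beta d))^2\ge\lambda^4V\Lambda/\eta^2$. Thus \eqref{eq:finecond} holds for $d\ge d_0$. By Proposition~\ref{prop:fine}, with high probability the network $F=J_mf$ satisfies
\begin{equation}\label{eq:step1}
|f(\x_i)-F(\x_i)|\le\tfrac14\qquad\text{for all but at most $n/20$ indices.}
\end{equation}
Moreover, $F\in\mathcal P_k$ has degree at most $m$, and $\Lip(F)\le\beta\sqrt d$.

\emph{Step 2: intermediate scales.} Let $j_*\ge1$ be the least integer with $2^{j_*}\ge\lambda^4$. Put
\[
u=\max\{1,\beta/\eps\},\qquad B=u/\beta\ge1/\eps,\qquad t_j=2^{-j}u^{-2}\quad(0\le j\le j_*),
\]
so that $nB^2=u^2V\Lambda/\eta^2$. Let $\overline F$ be the mean of $F$. Define $g_0=F-\overline F$ and $g_j=F-Q_{2t_j}F$ for $j\ge1$. The semigroup property gives
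\begin{equation}\label{eq:tele}
F-Q_{2t_0}F=g_{j_*}+\sum_{j=1}^{j_*}Q_{2t_j}g_j,\qquad Q_{2t_0}F-\overline F=Q_{2t_0}g_0 .
\end{equation}
By \eqref{eq:poisson}, for $j\ge1$ we have
\begin{equation}\label{eq:gj}
\|g_j\|_{2q}\le5\cdot2^{-j/2}\sqrt q/B .
\end{equation}
If $u=1$, this also holds for $j=0$, by Lemma~\ref{lem:smooth} with the constant kernel. With $c_2=(40e^4)^{-2}$, choose
\[
s_j=\Big\lceil\frac n{50(j+1)^2}\Big\rceil,\qquad
q_j=\Big\lfloor\frac{c_2B^22^j}{(j+1)^4}\Big\rfloor,\qquad
m_j=\Big\lceil\frac{5q_j}{t_j}\Big\rceil .
\]
Then \eqref{eq:gj} gives $e^4\|g_j\|_{2q_j}\le\frac1{8(j+1)^2}$. If $\eps$ is small enough, then for all $j$
\begin{equation}\label{eq:sq}
q_j\ge\log(en/s_j),\qquad s_jq_j\ge c\,nB^22^{j/2}\ge(j+1)n .
\end{equation}

Next we verify the conditions on $\Phi$. We have
\[
m_j\le4^jB^2u^2=\frac{4^ju^4\Lambda}{\eta^2}\cdot\frac Vn .
\]
By \eqref{eq:range}, this is at most $4\eps^{-4}\eta^{-2}\lambda^{13}(d+1)^{1/4}$, which is at most $d$ when $d\ge d_0$. Hence $k(m_j+1)\le V$. Using also $\log(V/n)\le\Lambda$, we obtain
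\begin{align*}
\Phi(m_j)\le V+V\log(m_j+1)&\le C(j+1)\,u^2V\Lambda\log(1/\eta)\\
&=C(j+1)\,\eta^2\log(1/\eta)\,nB^2 .
\end{align*}
By \eqref{eq:sq}, this is at most $s_jq_j$ for small $\eta$. Likewise, for small $\eta$,
\[
s_{j_*}q_{j_*}\ge c\,\lambda^2V\Lambda/\eta^2\ge\Phi(m).
\]

We may therefore apply Proposition~\ref{prop:few2} to each term $Q_{2t_j}g_j$ in \eqref{eq:tele}, and Proposition~\ref{prop:few} to $g_{j_*}$. By \eqref{eq:sq}, the total failure probability is at most $Ce^{-n}$. Let $F_0=\overline F$ if $u=1$, and $F_0=Q_{2t_0}F$ if $u>1$. Since $(j_*+1)^{-2}+\sum_{j\ge0}(j+1)^{-2}<2$, we conclude that
\begin{equation}\label{eq:step2}
|F(\x_i)-F_0(\x_i)|\le\tfrac14\qquad\text{for all but at most $n/20$ indices.}
\end{equation}
If $u=1$ and $f$ fits the data, then \eqref{eq:step1} and \eqref{eq:step2} show that a constant predicts the labels. This has probability at most $2e^{-n/8}$, which finishes the case $u=1$.

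\emph{Step 3: the coarse part for $u>1$.} Write $t=t_0=u^{-2}$ and $m'=\lceil20u^3\rceil$. By \eqref{eq:range}, $m'\le d$ for $d\ge d_0$. Split $F_0=p+Q_tg$, where
\[
p=\sum_{r\le m'}e^{-2tr}\Pi_rF,\qquad g=\sum_{r>m'}e^{-tr}\Pi_rF .
\]
Both belong to $\mathcal P_k$. Lemma~\ref{lem:smooth} gives
\[
\|g\|_2\le e^{-20u}\|F-\overline F\|_2\le3\eps u\,e^{-20u}\le e^{-20}.
\]
Furthermore,
\[
\Phi(m')\le\Psi(m')\le2V\log(m'+2)\le Cu^2V\le C(\eta/\eps)^2n .
\]
For small $\eta$ this is at most $\min\{c_1,1/20\}\,n$.

Apply Lemma~\ref{lem:growth} with $m'$ and $s=\lceil n/20\rceil$. Then $\mathbb E\,\Xi\le e^{2s}$ and $\binom ns\le(20e)^s\le e^{4s}$. So with probability at least $1-e^{-s}$ we have $\Xi\le e^{7s}$ for every choice of $s$ data points. The product of $|Q_tg|$ over any $s$ data points is then at most $e^{-13s}<4^{-s}$. Hence $|Q_tg(\x_i)|\le\frac14$ for all but at most $s-1\le n/20$ indices.

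If $f$ fits the data, this estimate together with \eqref{eq:step1} and \eqref{eq:step2} gives $y_ip(\x_i)\ge\frac14$ for at least $3n/4$ indices. But $p$ has degree at most $m'$ and \eqref{eq:Psi} holds for $m'$. By Lemma~\ref{lem:signs}, with high probability there is no such $p$.
\end{proof}

\subsection{Further remarks}

When $kd\gg n$, the comparison in Proposition~\ref{prop:few2} needs an exponent $q$ of order at least $kd/n$. The series \eqref{eq:series} is then cut at degree about $q/t$ per factor, and the term $V\log(m+1)$ in \eqref{eq:Phi} produces the logarithm in \eqref{eq:main}. This term reflects the precision with which the directions $\w_l$ are resolved. We expect that constant precision is enough for Lipschitz networks, as the conjecture suggests, but we have not been able to prove it.

\section{Corollaries for the width}\label{sec:cor}

The logarithm in Theorem~\ref{thm:main} is bounded as long as the number of parameters is at most proportional to the number of data points.

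\begin{cor}\label{cor:narrow}
Let $A\ge1$ and $k\le An/d$. With high probability, every $f\in\mathcal R_k$ which fits the data satisfies
\[
\Lip(f)\ge\frac c{\sqrt{\log(2+A)}}\sqrt{\frac nk}\ge c\sqrt{\frac d{A\log(2+A)}} .
\]
\end{cor}

So the conjecture \eqref{eq:BLN} holds in this range for every continuous activation. In particular, interpolation with $O(n/d)$ neurons forces a Lipschitz constant of order at least $\sqrt d$. The logarithms in \cite{BS,Sh} are unbounded in this range, so the corollary improves on those bounds even for ReLU networks with polynomially bounded weights.

Theorem~\ref{thm:main} can also be read as a lower bound for the width.

\begin{cor}\label{cor:width}
On the event of Theorem~\ref{thm:main}, if some $f\in\mathcal R_k$ with $\Lip(f)\le L$ fits the data, then
\[
k\ge\frac{c\,n}{L^2\log(2+d/L^2)} .
\]
\end{cor}

\begin{proof}
This is clear if $k\ge n/L^2$. Otherwise $kd/n\le d/L^2$, and we insert this into \eqref{eq:main}.
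\end{proof}

\section{Polynomial activations and generalizations}\label{sec:poly}

Proposition~\ref{prop:few} uses the form \eqref{eq:net} only through a dimension count. It therefore extends to any model which depends polynomially on its parameters,
\begin{equation}\label{eq:model}
f_\theta(\x)=\sum_{|\alpha|\le m}\theta^\alpha\phi_\alpha(\x),\qquad\theta\in\mathbb R^P,\quad\phi_\alpha\in C(\Sd).
\end{equation}
For such models we obtain the law of \cite{BS} with no bound on $\theta$.

\begin{thm}\label{thm:poly}
Let $m,P\ge1$. With high probability, every member of the family \eqref{eq:model} which fits the data satisfies
\[
\Lip(f_\theta)\ge c\sqrt{\frac{nd}{P\log(m+1)}} .
\]
\end{thm}

\begin{proof}
Put $S=P\log(m+1)$. If $S\le c_1n$, then by Lemma~\ref{lem:signs} with high probability no $f_\theta$ fits the data. Otherwise take $s=\lceil n/20\rceil$ and $q=\lceil4+20S/n\rceil\le CS/n$. Then $q\ge\log(en/s)$ and $S\le M:=sq$.

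Let $g_\theta$ be $f_\theta$ minus its mean. The product $\prod_{i\le s}g_\theta(\x_i)^q$ is a polynomial of degree at most $mM$ in $\theta$. By \eqref{eq:monomials} below, these products span a space of dimension at most $e^{S+M}\le e^{2M}$. The proof of Proposition~\ref{prop:few} and Lemma~\ref{lem:smooth} show that, with high probability, for every $\theta$
\[
|g_\theta(\x_i)|\le e^3\|g_\theta\|_{2q}\le C\Lip(f_\theta)\sqrt{q/d}
\]
for all but at most $n/20$ indices. If $f_\theta$ fits the data and the right-hand side is less than $1$, then the mean of $f_\theta$ predicts the labels. With high probability no constant does so, and hence $\Lip(f_\theta)\ge c\sqrt{d/q}$.
\end{proof}

For example, let $\psi$ be a polynomial of degree $r\ge1$. The networks $a_0+\sum_{l\le k}a_l\psi(\vv_l\cdot\x+b_l)$ form a family \eqref{eq:model} with $P=k(d+3)+1$ and $m=r+1$. Fitting the data then forces
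\[
\Lip(f)\ge\frac c{\sqrt{\log(r+2)}}\sqrt{\frac nk}.
\]
This proves the conjecture \eqref{eq:BLN} for every polynomial activation and all $n$, $k$ and $d$. Similarly, a network with $h$ layers, $P$ weights and the same activation has $m\le(r+1)^h$, and fitting the data forces $\Lip(f)\ge c\sqrt{nd/(Ph\log(r+1))}$.

\appendix

\section{Proofs of Lemmas \ref{lem:diag}, \ref{lem:dim}, \ref{lem:smooth} and \ref{lem:signs}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:diag}]
The elements of $H$ which vanish almost everywhere form a finite-dimensional subspace, so they all vanish outside one null set. Choose an orthonormal basis $G_1,\dots,G_R$ of a complement of this subspace and put $K=\sum_jG_j^2$. Then $\int K\dd\nu=R\le\dim H$, and the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dim}]
Put $M=sq$. Regard the numbers $a_{lr}$ in \eqref{eq:harm} and the $V$ coordinates of $\w_1,\dots,\w_k$ as free variables. For $j\le D$, the function $Z_j$ is a linear combination of monomials $a^\alpha w^\mu$ with
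\[
|\alpha|=M,\qquad\sum_{l,r}r\,\alpha_{lr}=j,\qquad|\mu|\le D,
\]
whose coefficients are fixed polynomials in $\x_1,\dots,\x_s$. Let $H$ be the span of these coefficients. Its dimension is at most the number of pairs $(\alpha,\mu)$ that occur.

Let $\zeta=m/(m+1)$, so that $1/\zeta\le e^{1/m}$. The number of admissible $\mu$ is at most
\begin{equation}\label{eq:monomials}
\zeta^{-D}\sum_{\mu\in\mathbb N_0^V}\zeta^{|\mu|}\le e^{D/m}(m+1)^V .
\end{equation}
In the same way, using $-\log(1-y/2)\le y$ for $0\le y\le1$, the number of admissible $\alpha$ is at most
\[
2^M\zeta^{-D}\prod_{r\ge0}\Big(1-\frac{\zeta^r}2\Big)^{-k}\le2^Me^{D/m}e^{k(m+1)} .
\]
The product of these two bounds is the claimed one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
We begin with (ii). The case $m\le8d$ is clear, since $\pi/2\le14/8$. Let $m>8d$ and $a=\lfloor m/4\rfloor$, so that $a\ge\max\{m/5,2d\}$. Let $p_r$ be the orthonormal polynomials for the distribution of $t=\x\cdot\z$. They are multiples of $C_r^\gamma$ and satisfy
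\[
tp_r=b_{r+1}p_{r+1}+b_rp_{r-1},\qquad b_r>0,\quad 4b_r^2=1-\frac{\gamma(\gamma-1)}{(r+\gamma)(r+\gamma-1)} .
\]
In particular, $2b_r\ge1-\gamma^2/a^2$ for $r>a$. Let $(\xi_j)_{j=1}^a$ be the unit vector with $\xi_j$ a positive multiple of $\sin\frac{\pi j}{a+1}$, and put $\kappa_m=\big(\sum_j\xi_jp_{a+j-1}\big)^2$. This is a kernel of degree at most $4a\le m$. The mean of $t$ under it is
\[
\sum_{j=1}^{a-1}2b_{a+j}\xi_j\xi_{j+1}\ge\Big(1-\frac{\gamma^2}{a^2}\Big)\cos\frac\pi{a+1}\ge1-\frac{3d^2}{2a^2}.
\]
Using $\theta^2\le\frac{\pi^2}2(1-\cos\theta)$, we get $\rho(\kappa_m)\le\frac{\sqrt3\,\pi}2\cdot\frac da\le14d/m$.

For (i), the uniform bound is immediate. Let $\x,\x'$ be at distance $\theta$. A rotation $U$ by the angle $\theta$ in a plane containing them maps $\x$ to $\x'$ and moves every point by at most $\theta$. Since $A_\kappa f(\x')=A_\kappa(f\circ U)(\x)$, the Lipschitz bound follows.

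In proving the moment bound we may assume that $f$ is smooth, because $J_mf\to f$ uniformly and $\Lip(J_mf)\le\Lip(f)$. Let $(\x,\vv)$ be a uniformly distributed orthonormal pair and put $\x_\theta=\x\cos\theta+\vv\sin\theta$. For each $\theta$ the pair $(\x_\theta,\dot\x_\theta)$ is again uniform. So, given $\x_\theta$, the vector $\dot\x_\theta$ is uniform on the unit sphere of a $d$-dimensional tangent space. The formula for the even moments of an inner product (cf.~\cite[Lemma~2]{BB}) gives
\[
\mathbb E\,|\nabla f(\x_\theta)\cdot\dot\x_\theta|^{2q}\le(\beta^2d)^q\prod_{j=0}^{q-1}\frac{1+2j}{d+2j}\le(2q\beta^2)^q .
\]
By Minkowski's inequality, $f(\x_\theta)-f(\x)$ has $L^{2q}$ norm at most $\theta\beta\sqrt{2q}$. Now $A_\kappa f(\x)$ is the average of $f(\x_\theta)$ over $\vv$ and over an independent angle $\theta$ with mean $\rho(\kappa)$. The claim follows from the inequalities of Jensen and Minkowski.
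\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
Warren's theorem \cite[Theorem~3]{Wa} states that $n$ real polynomials of degree at most $m$ in $N\le n$ variables realize at most $(4emn/N)^N$ sign vectors in $\{-1,1\}^n$. Fix the points and apply it to the polynomials $g_\theta(\x_i)+\theta_0$ in $N=P+1$ variables. If $c_1$ is small enough, then $N\le n$ and there are at most $e^{n/20}$ sign vectors.

If $g_\theta$ predicts the labels, then a small generic $\theta_0$ yields one of these vectors which agrees with $(y_i)$ in at least $3n/4$ places. For a fixed vector this has probability at most $e^{-n/8}$, by Hoeffding's inequality. The lemma follows by a union bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al}
N.~Alon.
\newblock Perturbed identity matrices have high rank: proof and applications.
\newblock {\em Combin. Probab. Comput.}, 18:3--15, 2009.

\bibitem{Ba}
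A.~Barvinok.
\newblock Estimating $L^\infty$ norms by $L^{2k}$ norms for functions on orbits.
\newblock {\em Found. Comput. Math.}, 2:393--412, 2002.

\bibitem{Baum}
E.~B. Baum.
\newblock On the capabilities of multilayer perceptrons.
\newblock {\em J. Complexity}, 4:193--215, 1988.

\bibitem{BB}
D.~Bilyk and J.~S. Brauchart.
\newblock On the lower bounds for the spherical cap discrepancy.
\newblock arXiv:2502.15984, 2025.

\bibitem{BLN}
S.~Bubeck, Y.~Li, and D.~Nagaraj.
\newblock A law of robustness for two-layers neural networks.
\newblock In {\em Proceedings of the 34th Conference on Learning Theory}, PMLR 134, pages 804--820, 2021.

\bibitem{BS}
S.~Bubeck and M.~Sellke.
\newblock A universal law of robustness via isoperimetry.
\newblock {\em J. ACM}, 70(2), Article 10, 2023.

\bibitem{DX}
F.~Dai and Y.~Xu.
\newblock {\em Approximation theory and harmonic analysis on spheres and balls}.
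\newblock Springer, New York, 2013.

\bibitem{Ma}
V.~E. Maiorov.
\newblock On best approximation by ridge functions.
\newblock {\em J. Approx. Theory}, 99:68--94, 1999.

\bibitem{NS}
D.~J. Newman and H.~S. Shapiro.
\newblock Jackson's theorem in higher dimensions.
\newblock In {\em On Approximation Theory (Oberwolfach, 1963)}, pages 208--219. Birkh\"auser, Basel, 1964.

\bibitem{Pi}
G.~Pisier.
\newblock Probabilistic methods in the geometry of Banach spaces.
\newblock In {\em Probability and Analysis (Varenna, 1985)}, Lecture Notes in Math. 1206, pages 167--241. Springer, Berlin, 1986.

\bibitem{Sh}
Y.~Shmalo.
\newblock A law of robustness for two-layer neural networks with arbitrary weights.
\newblock Preprint, 2026.

\bibitem{Wa}
H.~E. Warren.
\newblock Lower bounds for approximation by nonlinear manifolds.
\newblock {\em Trans. Amer. Math. Soc.}, 133:167--178, 1968.

\bibitem{We}
L.~Welch.
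\newblock Lower bounds on the maximum cross correlation of signals.
\newblock {\em IEEE Trans. Inform. Theory}, 20(3):397--399, 1974.

\end{thebibliography}

\end{document}
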